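\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UI}{\mathbf{UI}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On free infinite divisibility in the classical\\ central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normal distribution is freely infinitely divisible by a theorem of Belinschi et al.\ \cite{BBLS11}. We show that the classical central limit theorem often reaches this property after finitely many steps, and give a sharp criterion for symmetric laws $\mu$ with finite variance and regularly decaying characteristic function $\hat\mu$. Large even convolution powers of $\mu$ are freely infinitely divisible if any two contact points of a supporting line of $-\log|\hat\mu|$ have ratio less than $3$. They are not if some supporting line has exactly two contact points, with ratio greater than $3$. As a consequence, a symmetric L\'evy process has freely infinitely divisible marginals at all large times if its jump variance is less than $\pi/2$ times its Gaussian variance, and $\pi/2$ is optimal. We also prove that the heat flow makes a symmetric sub-Gaussian law freely infinitely divisible at all large times if and only if its characteristic function is nonnegative.
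\end{abstract}

\section{Introduction}
\subsection{Backgrounds}

Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS11} discovered that $N(0,1)$ is infinitely divisible for the free additive convolution $\boxplus$. It is even freely selfdecomposable \cite{HST19}, and Hasebe and Ueda \cite{HU23} proved that its free L\'evy measure has an analytic density, whose monotonicity and asymptotics they determined. These results leave open why the limit law of the \emph{classical} central limit theorem should have such a property. Hasebe \cite[Section 1.2]{Has14} asked which classically infinitely divisible laws are freely infinitely divisible, and Bo\.zejko and Hasebe \cite[Section 1]{BH13} asked whether the intersection of the two classes has a general theory.

Many further examples have been found. They include $q$-Gaussian \cite{ABBL10}, logistic and some Meixner distributions \cite{BH13}, many beta, gamma and Student distributions \cite{Has14}, and some hyperbolically completely monotone densities \cite{Has16}. The proofs use a differential or functional equation for the Cauchy transform, or a special form of the density. A classical convolution power usually has neither. In this paper we work with the characteristic function instead. This allows us to treat the sums of independent random variables that lead to the normal distribution.

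We recall the tools. Let $\C^\pm$ be the upper and lower half-planes. For a probability measure $\mu$ on $\R$, put
\[
G_\mu(\zeta)=\int_\R\frac{\mu(\dd v)}{\zeta-v},\qquad F_\mu(\zeta)=\frac1{G_\mu(\zeta)},\qquad \zeta\in\C^+ .
\]
The map $F_\mu$ has an inverse on a truncated cone around the positive imaginary axis, and $\varphi_\mu(w)=F_\mu^{-1}(w)-w$ is the \emph{Voiculescu transform}. The measure $\mu$ is \emph{freely infinitely divisible} (FID) if it has a $\boxplus$-root of every order.

\begin{theorem}[{\cite[Theorem 5.10]{BV93}}]\label{thm:BV}
The measure $\mu$ is FID exactly when $\varphi_\mu$ continues to an analytic map $\C^+\to\C^-\cup\R$.
\end{theorem}

In that case $\varphi_\mu(w)=b+\int_\R\frac{1+\xi w}{w-\xi}\,\tau(\dd\xi)$ with $b\in\R$ and a finite measure $\tau$. One calls $\tau(\{0\})$ the \emph{semicircular component}, and $\xi^{-2}(1+\xi^2)\tau(\dd\xi)$ on $\R\setminus\{0\}$ the \emph{free L\'evy measure}. We write $\mu\in\UI$ if $F_\mu$ continues to an analytic bijection from a domain $\Omega\supset\C^+$ onto $\C^+$. Every measure in $\UI$ is FID \cite[Proposition 5.2]{AH13}. Both properties are invariant under dilations.

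\subsection{Main results and the outline of proofs}

Let $\mu$ be a symmetric probability measure with finite variance and characteristic function $\hat\mu$. Put
\[
\Psi(u)=-\log|\hat\mu(u)|\in[0,\infty],\qquad L(s)=\sup_{u\ge0}\,[su-\Psi(u)],\qquad u,s\ge0.
\]

\begin{definition}
We call $\mu$ \emph{regular} if one of the following holds.
\begin{enumerate}[label=\rm(R\arabic*),leftmargin=1.4cm]
\item\label{R1} $L$ is finite and regularly varying at infinity. In this case we put $s_*=\infty$.
\item\label{R2} For some $s_*\in(0,\infty)$, the function $e^{s_*u}|\hat\mu(u)|$ is regularly varying at infinity with positive index.
\end{enumerate}
\end{definition}

Condition \ref{R1} holds, for example, if $\Psi(u)\sim cu^\alpha$ with $c>0$ and $\alpha>1$, or if $\hat\mu$ has compact support. For regular $\mu$ and $0<s<s_*$, the line of slope $s$ that supports the graph of $\Psi$ from below touches it on
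\[
C(s)=\{u\ge0: su-\Psi(u)=L(s)\}.
\]
This is a nonempty compact subset of $(0,\infty)$. We define
\[
\rho(s)=\frac{\max C(s)}{\min C(s)} .
\]
The following exponents $n$ are called \emph{admissible}: the positive even integers; all positive integers if $\hat\mu\ge0$; and all positive reals if $\mu$ is classically infinitely divisible. For these $n$, the classical convolution power $\mu^{*n}$ has characteristic function $|\hat\mu|^n$.

\begin{theorem}[Convolution powers]\label{thm:main}
Let $\mu$ be symmetric, of finite variance and regular.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=1cm]
\item\label{m1} If $\rho(s)<3$ for every $s\in(0,s_*)$, then $\mu^{*n}\in\UI$ for all large admissible $n$.
\item\label{m2} If, for some $s$, the set $C(s)$ has exactly two points and $\rho(s)>3$, then $\mu^{*n}$ fails to be FID for all large admissible $n$.
\item\label{m3} If, for some $s$, the set $C(s)$ is a single point at which $\hat\mu<0$, then $\mu^{*n}$ fails to be FID for all large odd integers $n$.
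\end{enumerate}
\end{theorem}

In particular, suppose that no supporting line has three contact points and that $\rho$ does not take the value $3$. Then $\mu^{*n}$ is FID for all large admissible $n$ \emph{if and only if} $\rho<3$ everywhere. The normal distribution has $\rho\equiv1$. Part \ref{m1} is a classical relative of the superconvergence in the free central limit theorem \cite{BV95}, where analytic properties of the limit also appear after finitely many steps.

For L\'evy processes the criterion gives laws that are infinitely divisible in both senses, with no condition on the shape of the symmetric L\'evy measure.

\begin{theorem}[L\'evy processes]\label{thm:levy}
Let $(X_t)_{t\ge0}$ be a symmetric L\'evy process with Gaussian variance $\sigma^2>0$ and L\'evy measure $\Pi$.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=1cm]
\item If $\int v^2\,\Pi(\dd v)<\frac\pi2\sigma^2$, then the law of $X_t$ is in $\UI$ for all large $t$.
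\item If $\Pi=\frac\lambda2(\delta_{-1}+\delta_1)$ with $\lambda>\frac\pi2\sigma^2$, then the law of $X_t$ fails to be FID for all large $t$. Hence the constant $\pi/2$ is optimal.
\end{enumerate}
\end{theorem}

For the heat flow we obtain an equivalence with no borderline case.

\begin{theorem}[Heat flow]\label{thm:heat}
Let $\nu$ be a symmetric probability measure with $\int e^{av^2}\nu(\dd v)<\infty$ for some $a>0$. If $\hat\nu\ge0$, then $\nu*N(0,t)\in\UI$ for all large $t$. Otherwise $\nu*N(0,t)$ fails to be FID for all large $t$.
\end{theorem}

In all the positive cases the free L\'evy measure has a real analytic density, as for $N(0,1)$ in \cite{HU23}, and we determine its behavior at the origin (Proposition \ref{prop:FLM}).

\begin{remark}
We do not treat nonsymmetric laws. In Theorem \ref{thm:main} we also leave undecided the case where $\rho\ge3$ somewhere, but only at slopes with $\rho=3$ or with at least three contact points.
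\end{remark}

We now outline the proofs. Up to a rotation, $G_\mu$ is the Laplace transform $g(z)=\int_0^\infty e^{zu}\hat\mu(u)\,\dd u$. The task is to invert $g$ over the right half-plane. We follow the idea of enclosing the preimage by a barrier curve, as in \cite[Section 2]{BH13} and \cite[Section 2.2]{Has14}. Where $\re z$ is bounded above, the barrier is inherited from the normal distribution (Lemma \ref{lem:normal}, which adapts the domain $\Xi$ of \cite{HU23}). The central limit theorem gives no information when $\re z=x$ is large, and the new step concerns this region. If $\hat\mu\ge0$, then $y\mapsto g(x+iy)/g(x)$ is the characteristic function of a probability measure $P_x$ on $[0,\infty)$. If $P_x$ is concentrated on an interval whose endpoints have ratio less than $3$, then some dilation moves this interval into $(\pi/2,3\pi/2)$, where the cosine is negative. This continues the barrier (Theorem \ref{thm:omega}). For convolution powers, $P_x$ concentrates near a contact set. When it splits between two points with ratio greater than $3$, a critical point of $g$ prevents the inversion.

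\section{The Cauchy transform as a Laplace transform}

We write $z=x+iy$ and $\HH^\pm=\{z:\pm x>0\}$.

\subsection{Analytic continuation and an obstruction}

For a symmetric probability measure $\mu$, put
\[
g(z)=\int_0^\infty e^{zu}\hat\mu(u)\,\dd u,\qquad x_*=\sup\Big\{x:\int_0^\infty e^{xu}|\hat\mu(u)|\,\dd u<\infty\Big\}\in[0,\infty].
\]
The function $g$ is analytic for $x<x_*$. By Fubini's theorem,
\begin{equation}\label{eq:gG}
g(z)=\int_\R\frac{\mu(\dd v)}{-z-iv}\quad(z\in\HH^-),\qquad F_\mu(\zeta)=\frac{i}{g(i\zeta)}\quad(\zeta\in\C^+).
\end{equation}
In particular $\re g>0$ on $\HH^-$.

\begin{lemma}\label{lem:obstruction}
Suppose that $\mu$ is FID. Let $W$ be the connected component of $\{z:x<x_*,\ \re g(z)>0\}$ that contains $\HH^-$. Then $g'$ has no zeros in $W$, and $g>0$ on $(-\infty,x_*)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BV}, the function $K(w)=i[\,i/w+\varphi_\mu(i/w)]$ is analytic on $\HH^+$. By \eqref{eq:gG}, $K(g(z))=z$ for real $z$ near $-\infty$, and hence on all of $W$. Thus $g'\ne0$ in $W$. If $g$ had a smallest real zero $x_0$, then $(-\infty,x_0)\subset W$. Since $g(-\infty)=0$, Rolle's theorem would give a zero of $g'$ in $W$.
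\end{proof}

\subsection{A barrier for the normal distribution}

Let $f_0(u)=e^{-u^2/2}$, and let $g_0$ be the function $g$ of $N(0,1)$. For $Y\ge1$, put
\begin{align*}
A_Y&=\{x\le1\}\cup\{1\le x\le Y,\ |y|\le\pi/x\},\\
B_Y&=\{x=1,\ |y|\ge\pi\}\cup\{1\le x\le Y,\ |y|=\pi/x\}.
\end{align*}

\begin{lemma}\label{lem:normal}
There is $c=c(Y)>0$ such that
\[
|g_0(z)|\ge\frac c{1+|z|}\quad\text{on }A_Y,\qquad \re g_0(z)\le-\frac c{1+|z|^2}\quad\text{on }B_Y.
\]
\end{lemma}

\begin{proof}
By symmetry we may take $y\ge0$. We have $\re g_0>0$ for $x<0$, and also for $x=0$, where $\re g_0=\sqrt{\pi/2}\,e^{-y^2/2}$. Let $x>0$. We use
\begin{equation}\label{eq:reflection}
g_0(z)=\sqrt{2\pi}\,e^{(x^2-y^2)/2}e^{ixy}-g_0(-z),\qquad \re g_0(-z)\ge\frac{x}{x^2+y^2+1}.
\end{equation}
The inequality follows from \eqref{eq:gG} and Jensen's inequality.

If $y=0$, then $g_0(z)>0$. If $0<xy\le\pi$, then
\[
\im g_0(z)=\sqrt{2\pi}\,e^{(x^2-y^2)/2}\sin(xy)+\int_0^\infty e^{-xu-u^2/2}\sin(yu)\,\dd u>0,
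\]
because the weight in the integral is strictly decreasing. If $xy=\pi$, then $\re g_0(z)<0$ by \eqref{eq:reflection}.

Next let $x\le1$ and $xy\ge\pi$, so that $y\ge\pi$. The function $\sqrt{2\pi}\,e^{(1-y^2)/2}(y^2+2)y/\pi$ decreases on $[\pi,\infty)$ and is less than $1/2$ at $y=\pi$. Since $1/x\le y/\pi$, \eqref{eq:reflection} gives
\[
\re g_0(z)\le\sqrt{2\pi}\,e^{(1-y^2)/2}-\frac{x}{y^2+2}\le-\frac{x}{2(y^2+2)}.
\]
These estimates prove the bound on $B_Y$ and show that $g_0$ has no zeros on $A_Y$. Finally, two integrations by parts give $zg_0(z)\to-1$ as $z\to\infty$ with $x\le Y$. This proves the bound on $A_Y$.
\end{proof}

\subsection{Construction of $\Omega$ and the free L\'evy measure}

When $\hat\mu\ge0$ and $x<x_*$, we define a probability measure on $[0,\infty)$ by
\[
P_x(\dd u)=\frac{e^{xu}\hat\mu(u)}{g(x)}\,\dd u .
\]

\begin{theorem}\label{thm:omega}
Let $2\le r<3$, and put $\gamma=\pi\frac{r-1}{r+1}\in[\frac\pi3,\frac\pi2)$ and $\epsilon=\frac18\cos\gamma$. There is $Y_0\ge1$ such that, for each $Y\ge Y_0$, there is $\eta>0$ with the following property. Let $\mu$ be symmetric with finite variance, $\hat\mu\ge0$, $x_*>Y$ and $g(x)\to\infty$ as $x\uparrow x_*$. Assume that
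\begin{enumerate}[label=\rm(\Alph*),leftmargin=1.2cm]
\item\label{A} $\displaystyle\int_0^\infty e^{Yu}\big(|\hat\mu-f_0|+|\hat\mu''-f_0''|\big)\,\dd u\le\eta$;
\item\label{B} for each $x\in[Y,x_*)$ there is $a>0$ with $P_x([a,ra])>1-\epsilon$.
\end{enumerate}
Then $\mu\in\UI$.
\end{theorem}

\begin{proof}
\textbf{Part 1: the region $x\le Y$.} Two integrations by parts give
\begin{equation}\label{eq:parts}
z^2g(z)=-z+\int_0^\infty e^{zu}\hat\mu''(u)\,\dd u
\end{equation}
on $\HH^-$. By \ref{A} and analytic continuation, this holds for $x\le Y$. Hence, in that half-plane,
\begin{equation}\label{eq:asym}
z^2g(z)=-z+O(1),\qquad (1+|z|^2)\,|g(z)-g_0(z)|\le\eta .
\end{equation}
We take $\eta\le c/4$, with $c$ from Lemma \ref{lem:normal}. Then
\begin{equation}\label{eq:left}
|g(z)|\ge\frac{c}{2(1+|z|)}\quad\text{on }A_Y,\qquad \re g<0\quad\text{on }B_Y .
\end{equation}

\medskip\noindent
\textbf{Part 2: the region $x\ge Y$.} Call $b>0$ \emph{suitable at $x$} if $P_x(|bu-\pi|\le\gamma)>1-\epsilon$. By \ref{B}, a suitable number exists at every $x\in[Y,x_*)$, since multiplication by $2\pi/((r+1)a)$ maps $[a,ra]$ onto $[\pi-\gamma,\pi+\gamma]$.

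For the normal distribution, $P_Y$ is $N(Y,1)$ conditioned to be positive. We choose $Y_0$ so that this measure gives mass greater than $1-\epsilon$ to $[2Y/3,4Y/3]$ whenever $Y\ge Y_0$. By \ref{A}, the same holds for $\mu$ if $\eta$ is small enough. Then $\pi/Y$ is suitable at $Y$.

The map $x\mapsto P_x$ is continuous in total variation, so a given number is suitable on a relatively open subset of $[Y,x_*)$. A partition of unity gives a continuous function $b$ on $[Y,x_*)$ such that $b(Y)=\pi/Y$ and each $b(x)$ is a convex combination of numbers suitable at $x$. In particular $b(x)$ lies between two such numbers, and therefore
\[
P_x(|b(x)u-\pi|\le\gamma)>1-2\epsilon .
\]
For $-1\le\lambda\le1$ it follows that
\[
\frac{\re[e^{-i\lambda\pi}g(x+i\lambda b(x))]}{g(x)}=\int\cos\big(\lambda(b(x)u-\pi)\big)\,P_x(\dd u)\ge\cos\gamma-4\epsilon=\tfrac12\cos\gamma .
\]
Hence, for $Y\le x<x_*$,
\begin{equation}\label{eq:right}
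|g(z)|\ge\tfrac12g(x)\cos\gamma\quad\text{if }|y|\le b(x),\qquad \re g(z)<0\quad\text{if }|y|=b(x).
\end{equation}

\medskip\noindent
\textbf{Part 3: inversion.} Put $b(x)=\pi/x$ on $[1,Y]$, and define the open sets
\[
D=\{x<1\}\cup\{1\le x<x_*,\ |y|<b(x)\},\qquad U=\{z\in D:\re g(z)>0\}\supset\HH^- .
\]
By \eqref{eq:left} and \eqref{eq:right}, $\re g<0$ on $\partial D\cap\{x<x_*\}$.

We claim that $g\colon U\to\HH^+$ is proper. Let $z_k\in U$, and suppose that $g(z_k)$ tends to a nonzero complex number $w$. By \eqref{eq:right} and $g(x)\to\infty$, we have $\sup_k\re z_k<x_*$. The sequence is bounded, because $g$ tends to $0$ at infinity in $\{x\le Y\}$ and $b$ is continuous. Its limit points satisfy $\re g\ge0$, so they lie in $D$. They lie in $U$ if $w\in\HH^+$. This proves the claim.

Consequently all $w\in\HH^+$ have the same finite number of preimages in $U$, counted with multiplicity. We compute it for small $w>0$. By \eqref{eq:right} and the monotonicity of $g(x)$, a preimage $z$ has $x\le Y$. By \eqref{eq:left}, $1/z=O(w)$, and then \eqref{eq:asym} gives $wz+1=O(w)$. So all preimages lie in the disc $\{|wz+1|<1/2\}\subset\HH^-$. On the boundary of this disc,
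\[
z(g(z)-w)=-(wz+1)+O(w).
\]
By Rouch\'e's theorem there is exactly one preimage.

Thus $g\colon U\to\HH^+$ is an analytic bijection, and in particular $U$ is connected. By \eqref{eq:gG}, $F_\mu$ continues to an analytic bijection from $\Omega=-iU\supset\C^+$ onto $\C^+$.
\end{proof}

\begin{proposition}\label{prop:FLM}
Under the assumptions of Theorem \ref{thm:omega}, $\mu$ has no semicircular component. Its free L\'evy measure is $h(|\xi|)\,\dd\xi/(\pi\xi^2)$, where $h\ge0$ is real analytic on $(0,\infty)$ and
\[
\log g(h(\xi))=\log\frac1\xi+O(1)\qquad\text{as }\xi\to0^+ .
\]
\end{proposition}

\begin{proof}
Let $K\colon\HH^+\to U$ be the inverse of $g$, so that $\varphi_\mu(w)=-iK(i/w)-w$. Let $w_0\in i\R\setminus\{0\}$. By Part 3 above, $K(w)$ has a limit point $z_0\in D$ as $w\to w_0$. We have $g'(z_0)\neq0$, since otherwise points of $\HH^+$ near $w_0$ would have two preimages in $U$. The local inverse of $g$ at $z_0$ therefore continues $K$ across $w_0$.

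Stieltjes inversion now gives the stated density with $h(\xi)=\re K(i/\xi)$. For small $\xi>0$ we have $h(\xi)>Y$, because $g$ is bounded on $\{x\le Y\}$. Then \eqref{eq:right} and $|g(z)|\le g(x)$ give
\[
\tfrac12\,g(h(\xi))\cos\gamma\le1/\xi\le g(h(\xi)).
\]
Finally, $K$ maps $(0,\infty)$ onto $(-\infty,x_*)$, and $g(x)$ grows at least exponentially if $x_*=\infty$. So $K(1/v)=O(\log(1/v))$ as $v\to0^+$, and $\tau(\{0\})=\lim_{v\to0^+}vK(1/v)=0$.
\end{proof}

For $N(0,1)$ this gives back the relation $h(\xi)\sim\sqrt{2\log(1/\xi)}$ of \cite{HU23}.

\section{Proofs of the main results}

Let $\mu$ be as in Theorem \ref{thm:main}. After a dilation we may assume that its variance is $1$. Then $|\hat\mu'(u)|\le\min(1,|u|)$ and $|\hat\mu''|\le1$. Near $0$ the function $\Psi$ is $C^2$, with $\Psi(0)=\Psi'(0)=0$ and $\Psi''(0)=1$. In particular $L(s)>0$ for $s>0$, which shows that $0\notin C(s)$.

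Regularity implies $\Psi(u)/u\to s_*$ as $u\to\infty$. Moreover $\Psi>0$ on $(0,\infty)$, since otherwise $|\hat\mu|$ would be periodic. Hence, for some $c_0>0$,
\begin{equation}\label{eq:decay}
\Psi(u)\ge c_0\min(u^2,u),\qquad u\ge0 .
\end{equation}
For $0<s<s_*$, put $q_s(u)=\Psi(u)-su+L(s)\ge0$. Its zero set is $C(s)$. Let $Q_{n,s}$ be the probability measure on $[0,\infty)$ proportional to $e^{-nq_s(u)}\dd u$. The next three lemmas show that $Q_{n,s}$ concentrates for intermediate, small and large slopes.

\begin{lemma}\label{lem:middle}
Let $n_k\to\infty$ and $s_k\to s\in(0,s_*)$. For every open set $V\supset C(s)$ and every $R\ge0$,
\[
\int_{[0,\infty)\setminus V}e^{Ru}\,Q_{n_k,s_k}(\dd u)\to0 .
\]
\end{lemma}

\begin{proof}
There is $\delta>0$ with $q_s(u)\ge\delta(1+u)$ outside $V$. There is also a bounded interval $I$ of positive length on which $q_s\le\delta/4$. The density of $Q_{n_k,s_k}$ is proportional to $\exp[-n_kq_s(u)+n_k(s_k-s)u]$. For large $k$ this function is at most $e^{-n_k\delta(1+u/2)}$ outside $V$, and at least $e^{-n_k\delta/2}$ on $I$.
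\end{proof}

\begin{lemma}\label{lem:small}
There are $s_0\in(0,s_*)$ and $M>0$ such that, for $0<s\le s_0$, the set $C(s)$ is a single point $m$ and
\[
Q_{n,s}([2m/3,4m/3])\ge1-\frac{M}{ns^2},\qquad n\ge1 .
\]
\end{lemma}

\begin{proof}
Choose $\delta,c_1>0$ with $\frac12\le\Psi''\le2$ on $[0,\delta]$ and $\Psi(u)\ge2c_1u$ for $u\ge\delta$. Put $s_0=\min(c_1,\delta/4)$. For $s\le s_0$ we have $q_s(u)\ge c_1u$ on $[\delta,\infty)$. So $C(s)$ consists of the solution $m\in[0,\delta]$ of $\Psi'(m)=s$, and $s/2\le m\le\delta/2$. On $[0,\delta]$ we have
\[
\tfrac14(u-m)^2\le q_s(u)\le(u-m)^2 .
\]
Uniformly in $s$, it follows that $\int e^{-nq_s}\dd u$ is at least a constant times $n^{-1/2}$, while $\int(u-m)^2e^{-nq_s}\dd u=O(n^{-3/2})$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
There are $s_1\in(s_0,s_*)$ and numbers $m=m(s)>0$ such that
\[
Q_{n,s}([2m/3,4m/3])\to1\quad\text{as }n\to\infty,\quad\text{uniformly in }s\in[s_1,s_*).
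\]
\end{lemma}

\begin{proof}
\textbf{Case \ref{R1}.} Let $\beta$ be the index of $L$. By convexity, $\beta\ge1$ and $L(s)\to\infty$. Put $m=\beta L(s)/s$. Fix $\lambda\in(0,1)$ so small that
\[
(1+\lambda)^\beta-1<\tfrac76\beta\lambda,\qquad 1-(1-\lambda)^\beta>\tfrac56\beta\lambda .
\]
Choose $s_1>\max(1,s_0)$ so that, for $s\ge s_1$, we have $\lambda sm\ge12$ and
\[
L((1+\lambda)s)\le L(s)+\tfrac76\lambda sm,\qquad L((1-\lambda)s)\le L(s)-\tfrac56\lambda sm .
\]
The inequality $\Psi(u)\ge s'u-L(s')$ with $s'=(1\pm\lambda)s$ then gives
\begin{equation}\label{eq:q}
q_s(u)\ge\lambda s\,(|u-m|-m/6).
\end{equation}
For $|u-m|>m/3$ the right side is at least $\lambda s|u-m|/2$. Hence
\[
\int_{|u-m|>m/3}e^{-nq_s(u)}\,\dd u\le\frac4{n\lambda s}\,e^{-n\lambda sm/6}.
\]
Take $u_s\in C(s)$. By \eqref{eq:q}, $u_s\le7m/6$, so $\Psi(u_s)=su_s-L(s)\le7sm/6$. Since $|\hat\mu'|\le1$, we have $|\hat\mu|\ge|\hat\mu(u_s)|/2$ on $[u_s,u_s+|\hat\mu(u_s)|/2]$. Therefore $q_s\le\log2$ on this interval, and
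\[
\int_0^\infty e^{-nq_s(u)}\,\dd u\ge2^{-n-1}e^{-7sm/6}.
\]
For $n\ge14/\lambda$, the quotient of the two integrals is at most $8(n\lambda)^{-1}(2/e)^n$.

\medskip\noindent
\textbf{Case \ref{R2}.} Let $\kappa>0$ be the index of $\omega(u)=e^{s_*u}|\hat\mu(u)|$, and put $m=\kappa/(s_*-s)$. In the variable $v=u/m$, the density of $Q_{n,s}$ is proportional to $k_m(v)^n$, where
\[
k_m(v)=e^{-\kappa v}\,\omega(mv)/\omega(m).
\]
As $m\to\infty$, $k_m(v)\to v^\kappa e^{-\kappa v}$ uniformly on $[0,\infty)$, and $\int k_m$ stays bounded. This follows from the uniform convergence theorem and Potter's bounds \cite[Theorems 1.5.2 and 1.5.6]{BGT87}. The limit has its only maximum at $v=1$. So there are $0<a_1<a_2$ and an interval $I$ around $1$ such that, for all large $m$, $k_m\le a_1$ outside $[2/3,4/3]$ and $k_m\ge a_2$ on $I$. The mass outside $[2/3,4/3]$ is then $O((a_1/a_2)^n)$, uniformly for large $m$.
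\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{m1} The set $\{(s,u):s_0\le s\le s_1,\ u\in C(s)\}$ is compact, and $u>0$ on it. Hence $\rho$ attains a maximum on $[s_0,s_1]$, and we choose $r\in[2,3)$ greater than this maximum. Let $\epsilon$ and $Y_0$ be as in Theorem \ref{thm:omega}. Fix $Y\ge Y_0$ with $M/Y^2<\epsilon$, and take the corresponding $\eta$.

We apply Theorem \ref{thm:omega} to the dilation $\mu_n$ of $\mu^{*n}$ given by $\hat\mu_n(u)=|\hat\mu(u/\sqrt n)|^n$. For this measure $x_*=\sqrt n\,s_*$, which exceeds $Y$ for large $n$. Also $g(x)\to\infty$ as $x\uparrow x_*$, by monotone convergence.

The measure $P_x$ is a dilation of $Q_{n,s}$ with $s=x/\sqrt n$. For $s\le s_0$, condition \ref{B} follows from Lemma \ref{lem:small}, since $ns^2=x^2\ge Y^2$. For $s\ge s_1$ and large $n$, it follows from Lemma \ref{lem:large}. Suppose that it failed for sequences $n_k\to\infty$ and $s_k\in[s_0,s_1]$. We may assume $s_k\to s$. Since $C(s)\subset(a,ra)$ for some $a>0$, this contradicts Lemma \ref{lem:middle}. Thus \ref{B} holds for all large $n$.

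To check \ref{A}, write $v=u/\sqrt n$. Then
\[
\hat\mu_n''(u)=(n-1)\hat\mu(v)^{n-2}\hat\mu'(v)^2+\hat\mu(v)^{n-1}\hat\mu''(v).
\]
So $\hat\mu_n\to f_0$ and $\hat\mu_n''\to f_0''$ pointwise. By \eqref{eq:decay}, for $n\ge4$ both functions are bounded in modulus by
\[
(1+u^2)\exp\big[-\tfrac12c_0\min(u^2,\sqrt n\,u)\big].
\]
For large $n$ this is at most $(1+u^2)(e^{-c_0u^2/2}+e^{-(Y+1)u})$. Dominated convergence gives \ref{A}, and so $\mu_n\in\UI$.

\medskip\noindent
\ref{m2} Let $C(s)=\{u_1,u_2\}$ with $u_2>3u_1$, and put $u_0=(u_1+u_2)/2$. Adding the inequalities that define two contact points shows that $C(s')\subset[0,u_1]$ for $s'<s$, and $C(s')\subset[u_2,\infty)$ for $s'>s$. By Lemma \ref{lem:middle}, $Q_{n,s'}([0,u_0])$ tends to $1$ in the first case and to $0$ in the second. By continuity in $s'$, for large $n$ there are $s_n\to s$ with $Q_{n,s_n}([0,u_0])=1/2$.

Let $g_n$ be the function $g$ of $\mu^{*n}$. By Lemma \ref{lem:middle} again,
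\[
\frac{g_n(ns_n+z)}{g_n(ns_n)}=\int e^{zu}\,Q_{n,s_n}(\dd u)\longrightarrow E(z):=\frac{e^{u_1z}+e^{u_2z}}2
\]
locally uniformly on $\C$. Put $y_0=\pi/(u_2-u_1)$. The assumption $u_2>3u_1$ says that $u_1y_0<\pi/2$. We have
\[
E(x+iy_0)=\tfrac12e^{iu_1y_0}(e^{u_1x}-e^{u_2x}).
\]
Hence $\re E(x+iy_0)>0$ for $x<0$, and $E'$ vanishes at $z_0=x_0+iy_0$, where
\[
x_0=-\frac{\log(u_2/u_1)}{u_2-u_1}<0 .
\]
For sufficiently negative $x_1$ and $0\le y\le y_0$,
\[
2\re E(x_1+iy)\ge e^{u_1x_1}\cos(u_1y_0)-e^{u_2x_1}>0 .
\]
So $\re E>0$ on the compact connected set $T$ formed by the segments $[x_1,x_1+iy_0]$ and $[x_1+iy_0,z_0]$ and a small closed disc around $z_0$.

For large $n$ it follows that $\re g_n>0$ on $ns_n+T$. This set meets the real interval $(-\infty,ns_*)$, on which $g_n>0$. It therefore lies in the component $W$ of Lemma \ref{lem:obstruction}. By Hurwitz's theorem it contains a zero of $g_n'$ for large $n$. Hence $\mu^{*n}$ is not FID.

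\medskip\noindent
\ref{m3} For odd $n$, the number $g_n(ns)$ is a positive multiple of $\int\operatorname{sign}\hat\mu\,\dd Q_{n,s}$. This integral tends to $-1$ by Lemma \ref{lem:middle}, and Lemma \ref{lem:obstruction} applies.
\end{proof}

\begin{remark}
We give two types of examples.
\begin{enumerate}[label=\rm(\alph*),leftmargin=1cm]
\item If $\Psi$ is strictly convex, then $\rho\equiv1$. This covers the logistic law, for which $\hat\mu(u)=\pi u/\sinh\pi u$. It also covers the Student law with $d>2$ degrees of freedom. After a dilation, its characteristic function is proportional to
\[
\int_u^\infty(v^2-u^2)^{(d-1)/2}e^{-v}\,\dd v,\qquad u\ge0.
\]
This is log-concave by Pr\'ekopa's theorem, and strictly so by analyticity. Both laws satisfy \ref{R2}. Hence sums of sufficiently many independent copies of either law are FID.

\item Let $\mu=\frac12N(-1,\sigma^2)+\frac12N(1,\sigma^2)$. Then $\Psi(u)=\sigma^2u^2/2-\log|\cos u|$, and \ref{R1} holds. Define $t_0\in(0,\pi/2)$ by $\sigma^2t_0=\cot t_0$. For $s=(k+\frac12)\pi\sigma^2$, $k=0,1,\dots$, the contact points are $(k+\frac12)\pi\pm t_0$. All other contact sets are single points, since $\Psi$ is strictly convex between the zeros of the cosine. Thus $\rho<3$ everywhere exactly when $t_0<\pi/4$. Large even powers of $\mu$ are therefore FID if $\sigma^2>4/\pi$, and are not if $\sigma^2<4/\pi$. Large odd powers are never FID, because $C(\pi\sigma^2)=\{\pi\}$.
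\end{enumerate}
\end{remark}

The constant $\pi/2$ in Theorem \ref{thm:levy} comes from the following inequality, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:trig}
For $p>0$ and $0\le\alpha\le2p$,
\[
\frac12\int_{-1}^1\Big(1-\frac t2\Big)\cos(\alpha+pt)\,\dd t\ge-\frac2\pi .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:levy}]
In both cases the law $\mu$ of $X_1$ has finite variance, and
\[
\Psi(u)=\frac{\sigma^2u^2}2+\int(1-\cos uv)\,\Pi(\dd v)\sim\frac{\sigma^2u^2}2\qquad(u\to\infty).
\]
So \ref{R1} holds, and every $t>0$ is admissible.

(1) Suppose that $u_1,u_2\in C(s)$ and $u_2\ge3u_1$. Put $m=(u_1+u_2)/2$ and $d=(u_2-u_1)/2$, so that $m\le2d$. The function $q_s$ and its derivative vanish at $u_1$ and $u_2$. Hence $q_s''=\Psi''$ is orthogonal to all affine functions on $[u_1,u_2]$. Since
\[
\Psi''(u)=\sigma^2+\int v^2\cos(uv)\,\Pi(\dd v),
\]
Lemma \ref{lem:trig} with $\alpha=m|v|$ and $p=d|v|$ gives
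\[
0=\frac12\int_{-1}^1\Big(1-\frac t2\Big)\Psi''(m+td)\,\dd t\ge\sigma^2-\frac2\pi\int v^2\,\Pi(\dd v)>0 .
\]
This contradiction shows that $\rho<3$ everywhere, and Theorem \ref{thm:main}\,\ref{m1} applies.

(2) Take $s=\pi\sigma^2$. Up to an additive constant, $q_s(\pi+t)=\sigma^2t^2/2+\lambda\cos t$. On $[0,\pi]$ this function has a unique minimizer $t_0\in(0,\pi)$, given by $\sin t_0/t_0=\sigma^2/\lambda$. For $t>\pi$ it exceeds its value at $\pi$. Hence $C(s)=\{\pi-t_0,\pi+t_0\}$. Since $\sigma^2/\lambda<2/\pi$, we have $t_0>\pi/2$ and so $\rho(s)>3$. Theorem \ref{thm:main}\,\ref{m2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Let $\mu_t$ be the dilation of $\nu*N(0,t)$ with $\hat\mu_t(u)=e^{-u^2/2}\hat\nu(u/\sqrt t)$. For this measure $x_*=\infty$, and
\[
g(x)=e^{x^2/2}\int_0^\infty e^{-(u-x)^2/2}\,\hat\nu(u/\sqrt t)\,\dd u .
\]
If $\hat\nu(u_0)<0$ for some $u_0>0$, take $x=u_0\sqrt t$. The integral tends to $\sqrt{2\pi}\,\hat\nu(u_0)<0$ as $t\to\infty$. By Lemma \ref{lem:obstruction}, $\mu_t$ is not FID for large $t$.

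Now let $\hat\nu\ge0$. The function $\hat\nu$ is entire, $\hat\nu(0)=1$, and $\log|\hat\nu(z)|\le\mathrm{const}+|z|^2/(4a)$. For $u>0$, apply the two-constants theorem \cite[Theorem 4.3.7]{Ran95} in the slit disc $\{|z|<2u\}\setminus[u,7u/6]$. The harmonic measure of the slit at $0$ is positive and does not depend on $u$. Hence there are $c_1\in(0,1]$ and $c_2>0$ such that
\[
\max_{[u,7u/6]}\hat\nu\ge c_1e^{-c_2u^2},\qquad u>0 .
\]

Let $x\ge15$, and let $t$ exceed both $200c_2$ and the variance of $\nu$. Put $\ell=c_1e^{-c_2x^2/t}\le1$. The function $u\mapsto\hat\nu(u/\sqrt t)$ is $1$-Lipschitz, and it is at least $\ell$ at some point of $[x,7x/6]$. So it is at least $\ell/2$ on an interval of length $\ell/2$ contained in $[x,6x/5]$. It follows that
\[
P_x(|u-x|>x/3)\le\frac{\sqrt{2\pi}\,e^{-x^2/18}}{\frac14\ell^2e^{-x^2/50}}\le\frac{4\sqrt{2\pi}}{c_1^2}\,e^{-x^2/40}.
\]
Thus \ref{B} holds with $r=2$ for a large $Y$ that does not depend on $t$. For this $Y$, condition \ref{A} holds for large $t$ by dominated convergence, since $\hat\nu$, $\hat\nu'$ and $\hat\nu''$ are bounded on $\R$. Theorem \ref{thm:omega} gives $\mu_t\in\UI$.
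\end{proof}

\appendix
\section{Proof of the trigonometric inequality}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:trig}]
The left side equals $H(\alpha)=S\cos\alpha+\frac12J\sin\alpha$, where
\[
S=\frac{\sin p}p,\qquad J=\int_0^1t\sin(pt)\,\dd t=\frac{\sin p-p\cos p}{p^2}.
\]
Since $|J|\le1/2$, for $p\ge1.72$ we have $H^2\le p^{-2}+\frac1{16}<0.401<4/\pi^2$.

Let $p\le1.72$. Then $S,J>0$, and $H(\alpha)$ is a positive multiple of $\cos(\alpha-\beta)$, where $\beta=\arctan(J/(2S))\in(0,\pi/2)$. We claim that $2p-\beta\le\pi$. This is clear for $p\le\pi/2$. For $p\ge\pi/2$, the quotient $J/S=1/p-\cot p$ is increasing, so
\[
\beta\ge\arctan(1/\pi)>0.3>2p-\pi .
\]
The claim implies that $H(\alpha)\ge\min(0,H(2p))$ for $0\le\alpha\le2p$. A computation gives
\[
H(2p)=-S^2N,\qquad N=p\sin p-\cos p .
\]

It remains to bound $S^2N$ on $\{p\in(0,\pi):N>0\}$. This set is an interval containing $\pi/2$, because $N$ increases on $(0,\pi/2]$ and is positive on $[\pi/2,\pi)$. We have
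\[
(\log S)''=\frac1{p^2}-\frac1{\sin^2p}<0,\qquad NN''-(N')^2=-(p^2+3+\sin^2p)<0 .
\]
So $\log(S^2N)$ is concave on this interval. Its derivative at $\pi/2$ is $-4/\pi+4/\pi=0$. The maximum of $S^2N$ is therefore its value at $\pi/2$, which is $2/\pi$.
\end{proof}

\end{document}
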